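\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Finite bi-Lipschitz determinacy]
{Functional moduli and the non-genericity\\ of finite bi-Lipschitz determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Thom and Varchenko, finite topological determinacy holds in general for smooth map germs $(\R^n,0)\to(\R^p,0)$. We show that this theorem is false for bi-Lipschitz right-left equivalence. When $n\geq p+3$, we prove that finite bi-Lipschitz determinacy holds in general if and only if $p\leq\min\{n-p+4,11\}$. For each of the remaining values of $n-p$, it fails as soon as $n$ reaches an explicit bound. The obstruction is a bi-Lipschitz invariant whose values are function germs of one variable.
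\end{abstract}

\maketitle

\section{Introduction}

In 1964, R.\,Thom stated in \cite{Thom} that, outside a set of infinite codimension, every smooth map germ $(\R^n,0)\to(\R^p,0)$ is determined by one of its Taylor polynomials, up to homeomorphisms of the source and the target. Proofs were given by A.\,N.\,Varchenko \cite{Var} and A.\,du Plessis \cite{dP1}. One says that finite topological determinacy \emph{holds in general}. No restriction on $n$ and $p$ is needed.

The situation is different for diffeomorphisms. J.\,Mather characterized finite $\A$-determinacy in \cite{Mather}, and du Plessis \cite{dP2} showed that this property holds in general only in the so-called \emph{semi-nice dimensions}, which were computed by C.\,T.\,C.\,Wall \cite{Wall}. The $C^1$ version of the problem was studied in \cite{dPW}. Bi-Lipschitz homeomorphisms lie between homeomorphisms and $C^1$ diffeomorphisms, and so the following question arises:
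\begin{quote}
Does finite bi-Lipschitz $\A$-determinacy hold in general for smooth map germs $(\R^n,0)\to(\R^p,0)$?
\end{quote}
The answer is affirmative in the semi-nice dimensions. As far as we know, it was not known in any other pair of dimensions. Earlier work on bi-Lipschitz equivalence points in both directions:
\begin{itemize}
\item analytic sets admit Lipschitz stratifications (\cite{Mostowski,Par});
\item polynomial map germs of bounded degree have finitely many bi-Lipschitz contact types (\cite{RV});
\item the bi-Lipschitz right equivalence of functions has continuous moduli (\cite{HP,FR});
\item the multiplicity, the corank and the \L ojasiewicz exponent of the gradient of a function are bi-Lipschitz invariants (\cite{RT,NRT,BF}).
\end{itemize}
The moduli of functions do not decide the question, since for functions even smooth finite determinacy holds in general.

In this paper we answer the question in the negative. We prove in Theorem \ref{main} that, in each of the ranges
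\begin{equation}\label{ranges}
\begin{array}{lll}
\text{(A)}& n\geq p+3, & p\geq n-p+5,\\
\text{(B)}& n\geq p+3, & p\geq 12,\\
\text{(C)}& n=p+2, & p\geq 18,\\
\text{(D)}& n\leq p+1, & n\geq 19(p-n)+34,
\end{array}
\end{equation}
there is a jet none of whose representatives is bi-Lipschitz $\A$-determined, not even by its whole Taylor series. Ranges (A) and (B) together are optimal. Thus, for $n\geq p+3$, finite bi-Lipschitz determinacy holds in general exactly when smooth finite determinacy does (Corollary \ref{exact}). For $n\leq p+2$ we do not determine the exact boundary.

The general scheme is the one familiar from the smooth case \cite{dP2}. If a singularity with two moduli occurs along a curve, then one modulus is a function of the other, and no jet determines this function. The difficulty is to show that the moduli survive bi-Lipschitz changes of coordinates. They are invisible in the bi-Lipschitz type of the singular fibre, so we extract them from the way in which the nearby fibres fit together.

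In \S\ref{prelim} we rescale a bi-Lipschitz equivalence to obtain an equivalence of quadratic parts. In \S\ref{pencils} we show that the cross-ratios of a pencil of quadrics are bi-Lipschitz invariants of its unfolding. In \S\ref{forms} we prove the same for the linear equivalence class of a form of degree at least $3$. In \S\ref{modulus} we construct the functional modulus, and in \S\ref{generic} we deduce the results on determinacy.

\section{Preliminaries}\label{prelim}

Maps are of class $C^\infty$, except for those that are only said to be homeomorphisms or Lipschitz. For non-negative functions $a$ and $b$, we write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$. The standard basis of a Euclidean space is denoted by $\e_1,\e_2,\dots$

\subsection{Bi-Lipschitz equivalence and determinacy}
Two germs $f,g:(\R^n,0)\to(\R^p,0)$ are \emph{bi-Lipschitz $\A$-equivalent} when $\psi\circ f=g\circ\varphi$ for some germs of bi-Lipschitz homeomorphisms $\varphi$ of $(\R^n,0)$ and $\psi$ of $(\R^p,0)$. Given $1\leq r\leq\infty$, we call $f$ \emph{bi-Lipschitz $r$-determined} if it is bi-Lipschitz $\A$-equivalent to every germ with the same $r$-jet. If this happens for some $r<\infty$, then $f$ is \emph{finitely bi-Lipschitz determined}.

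A property of germs \emph{holds in general} if there are semialgebraic subsets $W_r$ of the jet spaces $J^r(n,p)$, with $\operatorname{codim}W_r\to\infty$, such that $f$ has the property whenever $j^rf\notin W_r$ for some $r$.

Our proofs use only the following consequence of bi-Lipschitz $\A$-equivalence.

\begin{defn}
Let $f:U\to\R^p$ and $g:U'\to\R^p$ be defined on open subsets of $\R^n$. A \emph{weak equivalence} from $f$ to $g$ is a bi-Lipschitz homeomorphism $\varphi:U\to U'$ such that
$$
\|f(a)-f(b)\|\sim\|g(\varphi(a))-g(\varphi(b))\|\qquad\text{on }U\times U.
$$
Weak equivalences of germs are defined by means of representatives.
\end{defn}

A weak equivalence induces a weak equivalence between the germs at $a$ and $\varphi(a)$, for every $a\in U$. For germs, the notion is not affected by smooth changes of coordinates in the source or the target.

\subsection{Rescaling}
Let $\varphi$ be a germ of bi-Lipschitz homeomorphism of $(\R^n,0)$. By the Arzel\`a--Ascoli theorem, there is a sequence of positive numbers $\ep\to0$ along which $\ep^{-1}\varphi(\ep\,\cdot)$ and $\ep^{-1}\varphi^{-1}(\ep\,\cdot)$ converge, uniformly on compact sets, to a bi-Lipschitz homeomorphism $\varphi_\infty$ of $\R^n$ and to its inverse. This construction is standard (see \cite{Sampaio,NRT}). We fix such a sequence, and the symbols $O$ and $o$ involving $\ep$ refer to it or to a subsequence.

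We include the proof of the following known fact.

\begin{lem}\label{rank}
If $\varphi$ is a weak equivalence from $f$ to $g$, then $df(a)$ and $dg(\varphi(a))$ have the same rank, for all $a$.
\end{lem}

\begin{proof}
We may suppose that $a=\varphi(a)=0$. Rescaling gives $\|df(0)v\|\sim\|dg(0)\varphi_\infty(v)\|$. Hence $\varphi_\infty$ maps $\ker df(0)$ homeomorphically onto $\ker dg(0)$, and these spaces have the same dimension.
\end{proof}

In suitable coordinates, a germ of rank $q$ is written as
\begin{equation}\label{adapted}
f(x,u)=(F(x,u),u),\qquad F(0,u)=0,\quad \partial_xF(0,0)=0,
\end{equation}
where $x\in\R^{n-q}$ and $u\in\R^q$. The Taylor expansion of $F$ then begins with a quadratic term
$$
F_u(x)=Q(x)+B(u)x,
$$
where $Q=F_0$ is a quadratic map and $B(u)x$ is bilinear in $(u,x)$. We use the notation $G$ and $G_u$ in the same way for a germ $g$.

\begin{lem}\label{quad}
Let $\varphi$ be a weak equivalence between germs $f$ and $g$ of the form \eqref{adapted}. Then
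$$
\varphi_\infty(x,u)=(\varphi_u(x),\alpha(u)),
$$
where $\alpha$ is a bi-Lipschitz homeomorphism of $\R^q$ with $\alpha(0)=0$, and each $\varphi_u:\R^{n-q}\to\R^{n-q}$ is a weak equivalence from $F_u$ to $G_{\alpha(u)}$.
\end{lem}

\begin{proof}
Set $a=\ep(x,u)$ and $b=\ep(\tilde x,u)$. Then
$$
\|g(\varphi(a))-g(\varphi(b))\|\lesssim\|f(a)-f(b)\|=\ep^2\|F_u(x)-F_u(\tilde x)\|+O(\ep^3).
$$
So the last $q$ coordinates of $\varphi(a)$ and $\varphi(b)$ differ by $O(\ep^2)$, and $\varphi_\infty$ has the stated form. Dividing the remaining components of $g$ by $\ep^2$, we obtain in the limit
$$
\|G_{\alpha(u)}(\varphi_u(x))-G_{\alpha(u)}(\varphi_u(\tilde x))\|\lesssim\|F_u(x)-F_u(\tilde x)\|.
$$
The same argument applies to $\varphi^{-1}$. It shows that $\alpha$ and $\varphi_u$ have Lipschitz inverses, and it gives the opposite inequality.
\end{proof}

If $f$ has rank $p-1$ at a point, then $F_0$ is a quadratic form. Up to a non-zero factor, it is the restriction to $\ker df$ of the Hessian of $\lambda\circ f$, where $\lambda\neq0$ is a linear form that vanishes on the image of $df$. We call the dimension of its kernel the \emph{nullity} of $f$ at that point.

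\begin{cor}\label{nullity}
A weak equivalence preserves the nullity at points of rank $p-1$. More precisely, $\varphi_0$ maps the kernel of $F_0$ onto the kernel of $G_0$.
\end{cor}

\begin{proof}
The kernel of a quadratic form is its critical set. So it suffices to apply Lemma \ref{rank} to $\varphi_0$.
\end{proof}

\section{The bi-Lipschitz invariance of pencils of quadrics}\label{pencils}

Let $k\geq3$ and let $a_1,\dots,a_k$ be distinct real numbers. We say that a germ is \emph{of type $(a_1,\dots,a_k)$} if it can be written in the form \eqref{adapted} with $x\in\R^k$, $q\geq k$ and
\begin{equation}\label{pencil}
F_u(x)=\Bigl(\sum_{i=1}^kx_i^2,\ \sum_{i=1}^k(a_ix_i^2+2u_ix_i)\Bigr).
\end{equation}

\begin{thm}\label{pencilthm}
If a germ of type $(a_1,\dots,a_k)$ is weakly equivalent to a germ of type $(a_1',\dots,a_k')$, then a real M\"obius transformation maps $\{a_1,\dots,a_k\}$ onto $\{a_1',\dots,a_k'\}$.
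\end{thm}

Let $\alpha$ and $\varphi_u$ be given by Lemma \ref{quad}. The main point is that $\alpha$, which a priori is only Lipschitz, is linear in its first $k$ components. The reason is that the critical points $t\e_i$ and $-t\e_i$ of $F_0$ have the same image. The parameter $u_i$ separates the two images by an amount of order $t$, whereas it changes $\varphi_u$ only by a bounded amount.

\begin{lem}\label{linear}
After renumbering the $a_i'$ and the corresponding coordinates, and changing the signs of some coordinates, we have $\alpha_i(u)=\lambda_iu_i$ with $\lambda_i\neq0$, for $i=1,\dots,k$.
\end{lem}

\begin{proof}
The maps $F_0$ and $G_0$ have rank $1$ exactly on the coordinate axes minus the origin. By Lemma \ref{rank}, $\varphi_0$ permutes the $2k$ open half-axes. Two distinct points of the axes have the same image under $F_0$, or under $G_0$, if and only if they are opposite. Hence, after the changes allowed in the statement, we have for each $i$
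$$
\varphi_0(\pm t\e_i)=\pm t'\e_i\qquad(t>0),
$$
where $t'>0$ depends on $t$ and $i$, and $t'\sim t$.

Let us fix $i$. We choose a sequence $t\to\infty$ along which $t'/t$ tends to some $\kappa>0$ and the uniformly Lipschitz maps
$$
\xi\longmapsto t^{-1/2}\bigl(\varphi_0(\pm t\e_i+t^{1/2}\xi)\mp t'\e_i\bigr),\qquad \xi\in\e_i^\perp,
$$
converge to maps $\chi^\pm$. Set
$$
K(x)=\sum_j(a_j-a_i)x_j^2,\qquad K'(x)=\sum_j(a_j'-a_i')x_j^2,\qquad H^\pm=K'\circ\chi^\pm .
$$
We claim that, for all $u\in\R^q$ and $\xi^+,\xi^-\in\e_i^\perp$,
\begin{equation}\label{pexider}
K(\xi^-)-K(\xi^+)=4u_i\quad\Longrightarrow\quad H^-(\xi^-)-H^+(\xi^+)=4\kappa\,\alpha_i(u).
\end{equation}

To see this, consider the points
$$
x^\pm=\pm\bigl(t^2-t\|\xi^\pm\|^2\bigr)^{1/2}\e_i+t^{1/2}\xi^\pm=\pm t\e_i+t^{1/2}\xi^\pm+O(1).
$$
The coordinates $(y_1,y_2)$ of $F_u(x^\pm)$ satisfy
$$
y_1=t^2,\qquad y_2-a_iy_1=t\bigl(K(\xi^\pm)\pm2u_i\bigr)+O(t^{1/2}).
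$$
Under the hypothesis of \eqref{pexider} we thus have $F_u(x^+)-F_u(x^-)=O(t^{1/2})$. Therefore the two points $G_{\alpha(u)}(\varphi_u(x^\pm))$ also differ by $O(t^{1/2})$. Since $\varphi_\infty$ is Lipschitz in $(x,u)$,
$$
\varphi_u(x^\pm)=\pm t'\e_i+t^{1/2}\chi^\pm(\xi^\pm)+o(t^{1/2}).
$$
So the value of $y_2-a_i'y_1$ at $G_{\alpha(u)}(\varphi_u(x^\pm))$ is $t\bigl(H^\pm(\xi^\pm)\pm2\kappa\alpha_i(u)\bigr)+o(t)$. This proves \eqref{pexider}.

The set $Y=K(\e_i^\perp)$ is a line or a closed half-line. Taking $u=0$ in \eqref{pexider}, we find a function $h$ on $Y$ such that $H^+=H^-=h\circ K$. Hence
$$
h(b+4u_i)-h(b)=4\kappa\,\alpha_i(u)\qquad\text{whenever } b,\ b+4u_i\in Y.
$$
Every finite subset of $\R$ has a translate contained in $Y$. It follows that $\alpha_i(u)$ depends only on $u_i$ and is an additive function of $u_i$. Being continuous, it is linear. It is not zero because $\alpha$ is surjective.
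\end{proof}

\begin{proof}[Proof of Theorem \ref{pencilthm}]
We may suppose that $a_1<\dots<a_k$. Let us fix $i$ with $1<i<k$, and let $u$ satisfy $u_i=0$ and $u_j\neq0$ for all other $j\leq k$. We claim that $F_u$ has a point of rank $1$ and nullity at least $2$ if and only if
\begin{equation}\label{dfour}
\sum_{j\neq i}\frac{u_j^2}{(a_j-a_i)^3}=0.
\end{equation}

At $x=0$ the relevant form is a restriction of $\|\xi\|^2$, so the nullity is $0$. A point $x\neq0$ has rank $1$ if and only if there is $\tau\in\R$ with $(a_j-\tau)x_j+u_j=0$ for all $j$. Its nullity is then that of $\sum_j(a_j-\tau)\xi_j^2$ restricted to $x^\perp$. Restriction to a hyperplane raises the nullity by at most $1$. So nullity at least $2$ requires $\tau=a_j$ for some $j$, and then $u_j=0$, that is, $j=i$. In this case $x_j=-u_j/(a_j-a_i)$ for $j\neq i$, and $x_i$ is arbitrary. The kernel consists of those $\xi\in x^\perp$ for which the vector $((a_j-a_i)\xi_j)_j$ is a multiple of $x$. If $x_i\neq0$, the kernel is zero. If $x_i=0$, it is the intersection of $x^\perp$ with the plane spanned by $\e_i$ and $\sum_{j\neq i}x_j(a_j-a_i)^{-1}\e_j$. This plane lies in $x^\perp$ exactly when \eqref{dfour} holds. The claim is proven.

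The claim also applies to $G_{\alpha(u)}$. By Lemma \ref{linear} and Corollary \ref{nullity}, applied to the weak equivalence $\varphi_u$, the linear forms
$$
\sum_{j\neq i}\frac{w_j}{(a_j-a_i)^3}\qquad\text{and}\qquad\sum_{j\neq i}\frac{\lambda_j^2w_j}{(a_j'-a_i')^3}
$$
have the same zeros in the orthant where all $w_j>0$. The first form has coefficients of both signs, so its kernel meets this orthant. Hence the two forms are proportional. Comparing the coefficients of $w_1$ and $w_k$, we obtain
$$
\frac{a_i'-a_1'}{a_i'-a_k'}=\Bigl|\frac{\lambda_1}{\lambda_k}\Bigr|^{2/3}\,\frac{a_i-a_1}{a_i-a_k},\qquad 1<i<k.
$$
The factor does not depend on $i$. So one M\"obius transformation sends $a_i$ to $a_i'$ for all $i=1,\dots,k$.
\end{proof}

\begin{ex}
For a germ $\theta:(\R,0)\to(\R,0)$, let $f_\theta:(\R^{11},0)\to(\R^8,0)$ be given by
$$
f_\theta(x,u,s)=\Bigl(\sum_{i=1}^5x_i^2,\ \sum_{i=1}^5\bigl(a_i(s)x_i^2+2u_ix_i\bigr),\ u,\ s\Bigr),
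$$
where $a(s)=(0,1,2,3+s,5+\theta(s))$. The points of rank $6$ form the $s$-axis. If $f_\theta$ and $f_{\tilde\theta}$ are bi-Lipschitz $\A$-equivalent, then for each small $s$ there are a small $\tilde s$ and a M\"obius transformation between the corresponding sets of five points. This transformation preserves or reverses the cyclic order. At $s=0$, the cross-ratios $(b-a)(d-c)/((c-a)(d-b))$ of four cyclically consecutive points are $\frac14,\frac13,\frac59,\frac16,\frac58$. They are distinct, so the transformation respects the labels. It then fixes $0,1,2$ and is the identity. We conclude that $\tilde s=s$ and $\theta=\tilde\theta$.
\end{ex}

\section{The bi-Lipschitz invariance of initial forms}\label{forms}

Let $\HH_d$ denote the space of real forms of degree $d$ in $k$ variables. In this section $k\geq2$ and $d\geq3$. A form is \emph{non-singular} if it has no critical point in $\C^k\smallsetminus\{0\}$. We write $P\simeq P'$ if $P'\circ L$ is a non-zero multiple of $P$ for some $L\in\GL_k(\R)$. A \emph{section} of $P$ is a set $\{x\in\R^k:P(x)=a(x)\}$, where $a$ is an affine function. Its \emph{regular points} are those at which $d(P-a)\neq0$.

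The next result is an analogue of the classical theorem that a map taking circles to circles is a M\"obius transformation (see \cite{Car}). Rademacher's theorem, which was applied to bi-Lipschitz equivalence in \cite{BF}, allows a short proof.

\begin{prop}\label{moebius}
Let $P,P'\in\HH_d$ be non-singular. Suppose that a bi-Lipschitz homeomorphism $\chi$ of $\R^k$ maps the set of regular points of each section of $P$ into a section of $P'$. Then $P\simeq P'$.
\end{prop}

\begin{proof}
\emph{Step 1: projection from one point.} By Rademacher's theorem, $\chi$ is differentiable almost everywhere. Let $x_0$ be a point of differentiability, and set $x_0'=\chi(x_0)$ and $L=d\chi(x_0)$. The map $L$ is invertible because $\chi$ is bi-Lipschitz. We define
$$
T(x)=P(x)-P(x_0)-dP(x_0)(x-x_0),\qquad \pi(x)=\frac{x-x_0}{T(x)},
$$
and we define $T'$ and $\pi'$ in the same way from $P'$ and $x_0'$. The Jacobian of $\pi$ is $T^{-k-1}\bigl(T-dT(x)(x-x_0)\bigr)$. It is not identically zero, since $T$ is a non-zero polynomial of order at least $2$ at $x_0$. Let $\Omega$ be the dense open set where $T\neq0$, $T'\circ\chi\neq0$ and $d\pi$ is invertible. On $\Omega$ we set $h=L^{-1}\circ\pi'\circ\chi$.

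Let $\ell\neq0$ be a linear form and consider the section $Z=\{T(x)=\ell(x-x_0)\}$. It is regular at $x_0$, with tangent space $\ker\ell$. In $\Omega$ it is given by $\ell\circ\pi=1$, so it is regular there too. Let $a'$ be an affine function such that $(P'-a')\circ\chi$ vanishes at the regular points of $Z$. The differential of this function at $x_0$ vanishes on $\ker\ell$. Hence
$$
(P'-a')(x')=T'(x')-\tau\,\ell\bigl(L^{-1}(x'-x_0')\bigr)
$$
for some $\tau\in\R$. Thus $\tau\,\ell(h(x))=1$ for all $x\in Z\cap\Omega$, and $\ell\circ h$ is constant on $Z\cap\Omega$.

Let $x,\tilde x\in\Omega$ be such that $\pi(x)$ and $\pi(\tilde x)$ are linearly independent. The forms $\ell$ with $\ell(\pi(x))=\ell(\pi(\tilde x))=1$ span the annihilator of $\pi(x)-\pi(\tilde x)$. Therefore
\begin{equation}\label{parallel}
\bigl(h(x)-h(\tilde x)\bigr)\wedge\bigl(\pi(x)-\pi(\tilde x)\bigr)=0 .
\end{equation}
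By continuity, this holds on $\Omega\times\Omega$. Fix two points of $\Omega$ with distinct images under $\pi$. By \eqref{parallel}, there are $\kappa\in\R$ and $b\in\R^k$ such that $h-\kappa\pi-b$ vanishes at both. If $\pi(x)$ is not on the line through these images, then $h(x)-\kappa\pi(x)-b$ is parallel to two independent vectors, and so it is zero. Such points $x$ are dense. Hence $h=\kappa\pi+b$ on $\Omega$. Moreover $\kappa\neq0$, since $\pi'$ is not constant on any open set.

We restate this in $V=\R^{k+2}$. Set
$$
\gamma(x)=(1,x,P(x)),\qquad\delta(x)=(1,\chi(x),P'(\chi(x))),
$$
and $\gamma_0=\gamma(x_0)$, $\delta_0=\delta(x_0)$. In suitable linear coordinates on $V/\R\gamma_0$, the class of $\gamma(x)$ is $(x-x_0,T(x))$, and similarly for $\delta$. So we have an isomorphism $A_0:V/\R\gamma_0\to V/\R\delta_0$ such that $A_0\gamma(x)$ and the class of $\delta(x)$ are linearly dependent. This holds for $x\in\Omega$, and hence for all $x$.

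\emph{Step 2: two projections.} Let $x_1\neq x_0$ be another point of differentiability, with corresponding data $\gamma_1,\delta_1,A_1$. Then $A_0$ maps the line of $\gamma_1$ to the line of $\delta_1$, and $A_1$ maps the line of $\gamma_0$ to the line of $\delta_0$. So they induce isomorphisms
$$
\bar A_0,\bar A_1:V/\langle\gamma_0,\gamma_1\rangle\longrightarrow V/\langle\delta_0,\delta_1\rangle .
$$
Let $\Omega_1\subseteq\Omega$ be the dense open set where $\delta(x)\notin\langle\delta_0,\delta_1\rangle$. For $x\in\Omega_1$, both $\bar A_0\gamma(x)$ and $\bar A_1\gamma(x)$ are multiples of the class of $\delta(x)$. Since $\pi$ is open on $\Omega$, the multiples of these $\gamma(x)$ fill a set with non-empty interior in $V/\langle\gamma_0,\gamma_1\rangle$. Thus $\bar A_1^{-1}\bar A_0$ has an open set of eigenvectors, and it is a scalar. We rescale $A_1$ so that $\bar A_0=\bar A_1$.

The space $V$ is the fibre product of $V/\R\gamma_0$ and $V/\R\gamma_1$ over $V/\langle\gamma_0,\gamma_1\rangle$, and likewise for $\delta_0,\delta_1$. Therefore $A_0$ and $A_1$ are induced by a single $A\in\GL(V)$. For $x\in\Omega_1$ and $i=0,1$, we have $A\gamma(x)\equiv\mu_i\delta(x)$ modulo $\delta_i$, for some $\mu_i\in\R$. Reducing modulo $\langle\delta_0,\delta_1\rangle$ gives $\mu_0=\mu_1$, and hence $A\gamma(x)=\mu_0\delta(x)$.

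\emph{Step 3: conclusion.} Let $(w,x,y)$ be the coordinates of $V$, and set $E=yw^{d-1}-P(x)$ and $E'=yw^{d-1}-P'(x)$. The polynomial $E$ is irreducible over $\C$, and the multiples of the vectors $\gamma(x)$, $x\in\Omega_1$, are Zariski dense in its zero set. By Step 2, $E'\circ A$ is a non-zero constant multiple of $E$. As $d\geq3$ and the forms are non-singular, the critical sets of $E$ and $E'$ both equal the $y$-axis. So $A$ preserves this axis. Differentiating with respect to $y$, we see that $A$ also preserves the hyperplane $w=0$. Restricting to this hyperplane gives $P\simeq P'$.
\end{proof}

We now consider germs with source coordinates $(x,z,u)\in\R^k\times\R^e\times\R^q$ and target $\R^c\times\R^q$, of the form
\begin{equation}\label{split}
f=\bigl(\Phi(x,u)+\|z\|^2\e_1,\ u\bigr),\qquad g=\bigl(\Psi(x,u)+\|z\|^2\e_1,\ u\bigr).
\end{equation}

\begin{thm}\label{formthm}
Suppose that either $e=0$, or $c=1$ and $d=3$. Let $f$ and $g$ be weakly equivalent germs of the form \eqref{split}, with $\Phi(0,u)=\Psi(0,u)=0$. Assume that
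\begin{enumerate}
\item[(a)] $\Phi(x,0)=P(x)\e_1+O(\|x\|^{d+1})$, where $P\in\HH_d$ is non-singular;
\item[(b)] the linear map $B=\partial_u\partial_x\Phi(0):\R^q\to\operatorname{Hom}(\R^k,\R^c)$ is surjective;
\item[(c)] the term $P'$ of degree $d$ in the Taylor expansion of the first component $\Psi_1(x,0)$ is non-singular.
\end{enumerate}
Then $\Psi(x,0)=P'(x)v+O(\|x\|^{d+1})$ for some $v\in\R^c$ with $v_1=1$, and $P\simeq P'$.
\end{thm}

\begin{proof}
Let $\varphi$ be the weak equivalence. By Lemma \ref{rank}, $\partial_x\Psi(0)=0$, so Lemma \ref{quad} applies. If $e>0$, then the kernel of $F_0$ is $\{z=0\}$ and the kernel of $G_0$ is contained in $\{z=0\}$. By Corollary \ref{nullity} the two kernels coincide and $\varphi_0$ preserves them. In particular $\Psi(x,0)=O(\|x\|^3)$, which is the first assertion in this case. In all cases there is a bi-Lipschitz homeomorphism $\chi$ of $\R^k$ such that
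$$
\varphi_\infty(x,0,0)=(\chi(x),0,0).
$$

Let us prove the first assertion when $e=0$. Write $\varphi(\ep x,0)=(x',u')$. Since $f(\ep x,0)=O(\ep^d)$, we have $u'=O(\ep^d)$ and
$$
\Psi(x',0)=\Psi(x',u')+O(\ep^{d+1})=O(\ep^d).
$$
As $x'/\ep\to\chi(x)$ and $\chi$ is onto, $\Psi(x,0)$ has no terms of degree less than $d$. Let $R$ be its term of degree $d$. Comparing two points, we obtain
$$
\|R(\chi(x))-R(\chi(\tilde x))\|\lesssim|P(x)-P(\tilde x)|.
$$
So $R(\R^k)$ is a Lipschitz image of an interval. Two non-proportional forms of the same degree are algebraically independent, and therefore map $\R^k$ onto a subset of $\R^2$ with non-empty interior. Hence all components of $R$ are multiples of $P'$.

It remains to check the hypothesis of Proposition \ref{moebius}. Let $Z=\{P+\ell=y\}$ be a non-empty section, with $\ell$ linear and $y\in\R$, and fix $\tilde x\in Z$. By (b), there is $u^0$ such that $B(u^0)x=\ell(x)\e_1$. Set $u_\ep=\ep^{d-1}u^0$. Let $\widehat Z=Z$ if $e=0$, and let $\widehat Z=\{P+\ell\leq y\}$ if $e>0$. For $x\in\widehat Z$, choose $z\in\R^e$ with $P(x)+\ell(x)+\|z\|^2=y$ and set $a_\ep(x)=(\ep x,\ep^{d/2}z,u_\ep)$. Taylor's formula gives
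\begin{equation}\label{fibre}
f(a_\ep(x))=(\ep^dy\,\e_1,\ u_\ep)+o(\ep^d).
\end{equation}
Since $d\geq3$, we have $a_\ep(x)/\ep\to(x,0,0)$. Thus the $x$-component of $\varphi(a_\ep(x))$ is $\ep\chi(x)+o(\ep)$, with the same map $\chi$ for all sections.

Write $g(\varphi(a_\ep(\tilde x)))=(y_\ep',u_\ep')$. By \eqref{fibre}, we have $u_\ep'=O(\ep^{d-1})$ and
\begin{equation}\label{fibre2}
g(\varphi(a_\ep(x)))=(y_\ep',u_\ep')+o(\ep^d)\qquad\text{for all }x\in\widehat Z .
\end{equation}
We pass to a subsequence along which $u_\ep'/\ep^{d-1}$ converges. Then there is a linear form $\ell'$ such that, for each $x'\in\R^k$,
\begin{equation}\label{taylor}
\Psi_1\bigl(\ep x'+o(\ep),\ u_\ep'+o(\ep^d)\bigr)=\ep^d(P'+\ell')(x')+o(\ep^d).
\end{equation}
If $e=0$, then \eqref{fibre2} and \eqref{taylor} show that $P'+\ell'$ is constant on $\chi(Z)$, as required.

Suppose that $e>0$, so that $c=1$ and $d=3$. The point $b_\ep=(0,0,u_\ep)$ is $O(\ep^2)$, so the first component of $g(\varphi(b_\ep))$ is $O(\ep^4)$. Moreover $f(b_\ep)-f(a_\ep(\tilde x))=O(\ep^3)$. Hence $y_\ep'=O(\ep^3)$, and we may suppose that $y_\ep'/\ep^3\to y'$. Now \eqref{fibre2} and \eqref{taylor} give
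$$
\chi(\widehat Z)\subseteq\widehat Z':=\{P'+\ell'\leq y'\}.
$$
Conversely, let $x'\in\widehat Z'$. Choose $z'$ with $(P'+\ell')(x')+\|z'\|^2=y'$ and set $a_\ep'=(\ep x',\ep^{3/2}z',u_\ep')$. Then $g(a_\ep')=(y_\ep',u_\ep')+o(\ep^3)$, and therefore
$$
f(\varphi^{-1}(a_\ep'))=(\ep^3y,u_\ep)+o(\ep^3).
$$
The $x$-component of $\varphi^{-1}(a_\ep')$ is $\ep\chi^{-1}(x')+o(\ep)$. Expanding $\Phi$ as before, we obtain $(P+\ell)(\chi^{-1}(x'))\leq y$. Thus $\chi(\widehat Z)=\widehat Z'$. The regular points of $Z$ lie on the boundary of $\widehat Z$. So $\chi$ maps them into the boundary of $\widehat Z'$, which is contained in $\{P'+\ell'=y'\}$.
\end{proof}

\section{A functional modulus of map germs}\label{modulus}

We fix $(n,p)$ in one of the ranges \eqref{ranges} and define $d,k,c,e,N$ as follows:
$$
\begin{array}{c|ccccc}
 & d&k&c&e&N\\ \hline
\text{(A)}&2&n-p+2&2&0&2k\\
\text{(B)}&3&4&1&n-p-3&14\\
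\text{(C)}&4&3&1&0&19\\
\text{(D)}&5&2&p-n+2&0&19c-5
\end{array}
$$
In each case $n-p=k+e-c$, and the second inequality in \eqref{ranges} says that
$$
m:=n-N-e\geq1 .
$$
Let $W=\HH_1^c\oplus\dots\oplus\HH_d^c$ be the space of polynomial maps $(\R^k,0)\to(\R^c,0)$ of degree at most $d$. We first choose an analytic submanifold germ $(M,P^0)$ of $\HH_d^c$, of codimension $N$ in $W$, and an analytic submersion $I:(M,P^0)\to(\R^2,0)$.

We use Rosenlicht's theorem \cite{Ros}: the transcendence degree of the field of rational invariants of an algebraic group action equals the codimension of a generic orbit. So $\GL_k$ has at least $\dim\HH_d-k^2$ algebraically independent real rational invariants on $\HH_d$. They are homogeneous of degree $0$, and hence constant on the classes of $\simeq$.

\begin{itemize}
\item In cases (B), (C) and (D), $\dim\HH_d-k^2$ equals $4$, $6$ and $2$, respectively. We choose two independent invariants, and a non-singular form $P_0$ at which they are defined and have independent differentials. We set $P^0=P_0\e_1$ and
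$$
M=\{Pv:\ P\in\HH_d,\ v\in\R^c,\ v_1=1\}.
$$
The value $I(Pv)$ is the pair of invariants of $P$.
\item In case (A), we set $M=\HH_2^2$. Binary forms of degree $k\geq5$ have at least $k+1-4\geq2$ independent invariants. We let $I(Q_1,Q_2)$ be the value of two of them on $\det(t_1Q_1+t_2Q_2)$. We take $P^0=(\sum x_i^2,\sum a_ix_i^2)$ with generic distinct $a_i$. The multiples of the forms $\prod_i(t_1+a_it_2)$ fill an open set, so $I$ is a submersion at $P^0$.
\end{itemize}
In all cases we subtract a constant so that $I(P^0)=0$.

The partial derivatives $\partial_1P^0,\dots,\partial_kP^0\in\HH_{d-1}^c$ are linearly independent. We choose a subspace $W'$, of dimension $N-k$, such that
\begin{equation}\label{complement}
W=T_{P^0}M\oplus\langle\partial_1P^0,\dots,\partial_kP^0\rangle\oplus W' .
\end{equation}
We also choose an analytic germ $\sigma:(\R^m,0)\to(M,P^0)$ with
$$
I(\sigma(s))=(s_1,\ s_2^2+\dots+s_m^2),
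$$
where the sum is zero if $m=1$. Writing $u=(w,s)\in W'\times\R^m$, we define
$$
\Phi_0(x,u)=\sigma(s)(x)+w(x),\qquad f_0(x,z,u)=\bigl(\Phi_0(x,u)+\|z\|^2\e_1,\ u\bigr).
$$
This is a germ $(\R^n,0)\to(\R^p,0)$. Let $\mathcal C$ denote the class of germs
$$
f=\bigl(\Phi(x,u)+\|z\|^2\e_1,\ u\bigr)\qquad\text{with}\quad j^{d+2}\Phi=j^{d+2}\Phi_0 .
$$

\begin{lem}\label{reduction}
Every germ with the same $(d+2)$-jet as $f_0$ belongs to $\mathcal C$ after a change of coordinates in the source.
\end{lem}

\begin{proof}
We take the last $p-c$ components of the germ as new coordinates $u$. This does not change the $(d+2)$-jet, and the germ becomes $(F,u)$. If $e=0$ we are done. Otherwise $c=1$, and the equation $\partial_zF=0$ has a solution $z=\zeta(x,u)$ of order at least $d+2$. By the Morse lemma with parameters, a change of the coordinates $z$ brings $F$ to the form $\Phi(x,u)+\|z\|^2$, where $\Phi(x,u)=F(x,\zeta(x,u),u)$. This function has the same $(d+2)$-jet as $\Phi_0$.
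\end{proof}

Let $f\in\mathcal C$. We denote by $j_f(x,u)\in W$ the Taylor polynomial of degree $d$ of $\xi\mapsto\Phi(x+\xi,u)-\Phi(x,u)$, and we define
$$
S_f=\{(x,0,u):j_f(x,u)\in M\},\qquad J_f=(J_{f,1},J_{f,2})=I\circ j_f:S_f\to\R^2 .
$$
The maps $j_f$ and $j_{f_0}$ have the same $2$-jet. Moreover $j_{f_0}(0,w,s)=\sigma(s)+w$ and $\partial_{x_i}j_{f_0}(0)=\partial_iP^0$. By \eqref{complement}, $j_f$ is transverse to $M$, and the implicit function theorem describes $S_f$ as a graph
$$
(x,w)=(x(s),w(s))=O(\|s\|^3).
$$
In the coordinates $s$ on $S_f$ we have
$$
J_f(s)=(s_1,\ s_2^2+\dots+s_m^2)+O(\|s\|^3).
$$
Hence $t=J_{f,1},s_2,\dots,s_m$ are also coordinates on $S_f$. For each small $t$, the function $J_{f,2}$ is strictly convex in $(s_2,\dots,s_m)$, with a non-degenerate minimum that tends to the origin as $t\to0$.

\begin{defn}
The \emph{modulus} of $f\in\mathcal C$ is the germ $\beta_f:(\R,0)\to(\R,0)$ given by
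$$
\beta_f(t)=\min\{J_{f,2}(a):\ a\in U,\ J_{f,1}(a)=t\},
$$
where $U$ is a sufficiently small neighbourhood of $0$ in $S_f$.
\end{defn}

By the preceding remarks, this germ is smooth and does not depend on $U$.

\begin{thm}\label{invariance}
If $f,g\in\mathcal C$ are weakly equivalent, then $\beta_f=\beta_g$.
\end{thm}

\begin{proof}
Let $\varphi$ be a weak equivalence. It is enough to show that $\varphi(a)\in S_g$ and $J_g(\varphi(a))=J_f(a)$ for all $a\in S_f$ near $0$. Indeed, by symmetry $\varphi$ then restricts to a homeomorphism germ $S_f\to S_g$ that carries $J_f$ to $J_g$.

In case (A), $S_f$ is the set of points where $f$ has rank $p-2$. So $\varphi(a)\in S_g$, by Lemma \ref{rank}. Let us centre the coordinates at $a$ and subtract $\Phi(0,u)$ in the target. We obtain the form \eqref{adapted} with $Q=j_f(a)$. This pencil is close to $P^0$, so a linear change of $x$ makes it equal to $(\sum x_i^2,\sum a_ix_i^2)$, with new distinct numbers $a_i$. We remove the first component of $B(u)x$ by translating $x$ by a linear function of $u$, and we again subtract $\Phi(0,u)$. Transversality of $j_f$ to $M$ says that the $\partial_iQ$ and the image of $B$ span $\HH_1^2$, and the translation preserves this property. Therefore the second component of $B$ is now onto $\HH_1$, and a linear change of $u$ gives \eqref{pencil}. The same applies to $g$ at $\varphi(a)$. By Theorem \ref{pencilthm}, the determinants of the two pencils are equivalent binary forms. Thus $J_g(\varphi(a))=J_f(a)$.

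In the other cases, Lemma \ref{rank} shows that $z=0$ at $\varphi(a)$. We centre the coordinates at $a$ and $\varphi(a)$, and subtract $\Phi(0,u)$ and $\Psi(0,u)$. Let $j_f(a)=Pv$. If $c>1$, a linear change in the target of $f$ replaces $v$ by $\e_1$. Conditions (a) and (c) of Theorem \ref{formthm} hold because $P$ and $P'$ are close to $P_0$. Since $d\geq3$, the first two summands of \eqref{complement} have no linear terms, so $W'$ projects onto $\HH_1^c$. Hence condition (b) holds at the origin, and therefore at $a$. Theorem \ref{formthm} now gives $j_g(\varphi(a))\in M$ and $P\simeq P'$, as required.
\end{proof}

\begin{prop}\label{realize}
Let $f\in\mathcal C$ and let $\theta:(\R,0)\to(\R,0)$ be a germ of order at least $r$, where $3\leq r\leq\infty$. Then there is $g\in\mathcal C$ such that $j^rg=j^rf$ and $\beta_g=\beta_f+\theta$.
\end{prop}

\begin{proof}
Since $I$ is a submersion, there is an analytic germ $\Theta:(M\times\R,(P^0,0))\to M$ such that
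$$
\Theta(P,0)=P,\qquad I(\Theta(P,\tau))=I(P)+(0,\tau).
$$
Let $P_s\in M$ be the value of $j_f$ at the point of $S_f$ with coordinates $s$. We set
$$
R_s=\Theta\bigl(P_s,\theta(J_{f,1}(s))\bigr)-P_s\in\HH_d^c,\qquad
\Psi(x,w,s)=\Phi(x,w,s)+R_s\bigl(x-x(s)\bigr),
$$
and define $g$ by \eqref{split}. The difference $\Psi-\Phi$ has order at least $r+d$. So $g\in\mathcal C$ and $j^rg=j^rf$. Along $S_f$ we have $j_g=P_s+R_s\in M$. Hence $S_f\subseteq S_g$, and equality holds because both sets are graphs over the $s$-space. Finally $J_g=J_f+(0,\theta\circ J_{f,1})$, which gives $\beta_g=\beta_f+\theta$.
\end{proof}

\section{The genericity of finite bi-Lipschitz determinacy}\label{generic}

\begin{thm}\label{main}
Let $(n,p)$ belong to one of the ranges \eqref{ranges}. Then there is a jet of order at most $7$ such that no germ $(\R^n,0)\to(\R^p,0)$ with this jet is bi-Lipschitz $\infty$-determined. In particular, finite bi-Lipschitz determinacy does not hold in general.
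\end{thm}

\begin{proof}
We take the jet $j^{d+2}f_0$. Determinacy is invariant under smooth changes of coordinates. So, by Lemma \ref{reduction}, it suffices to consider $f\in\mathcal C$. Let us apply Proposition \ref{realize} with $\theta(t)=\exp(-1/t^2)$. We obtain $g\in\mathcal C$ with the same Taylor series as $f$ and with $\beta_g\neq\beta_f$. By Theorem \ref{invariance}, $f$ and $g$ are not bi-Lipschitz $\A$-equivalent.

If finite bi-Lipschitz determinacy held in general, then for all $r\geq d+2$ the exceptional set $W_r$ would contain every $r$-jet lying over $j^{d+2}f_0$. Its codimension would be at most $\dim J^{d+2}(n,p)$, a contradiction.
\end{proof}

Flat functions are needed only for the assertion about $\infty$-determinacy. If $f$ is analytic and $\theta(t)=\lambda t^r$, then all our constructions are analytic. So, for every $r$, the analytic germs with the same $r$-jet as an analytic $f\in\mathcal C$ fall into uncountably many bi-Lipschitz $\A$-classes.

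For the converse we need two published results.
\begin{itemize}
\item If the jets of contact modality at least $2$ have codimension at least $n$ in $J^r(n,p)$ for all large $r$, then finite $\A$-determinacy holds in general (\cite{dP2}; see also \cite{Wall}).
\item Among the function germs that vanish and have a critical point at the origin, those of modality at least $2$ have codimension at least $10$ (\cite[\S15]{AGV}).
\end{itemize}

\begin{cor}\label{exact}
Let $n\geq p+3$. The following conditions are equivalent for germs $(\R^n,0)\to(\R^p,0)$:
\begin{enumerate}
\item[(i)] finite bi-Lipschitz determinacy holds in general;
\item[(ii)] finite $\A$-determinacy holds in general;
\item[(iii)] $p\leq\min\{n-p+4,\,11\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (ii) implies (i). By cases (A) and (B) of Theorem \ref{main}, (i) implies (iii).

The implication from (iii) to (ii) is part of the computation of the semi-nice dimensions, and we recall the count. The jets of rank at most $p-2$ have codimension $2(n-p+2)$, which is at least $n$ when $p\leq n-p+4$. The jets of rank $p-1$ have codimension $n-p+1$. The contact class of such a jet is given by that of a function of $n-p+1$ variables with a critical point, and the contact modality of a function does not exceed its right modality. So the jets of rank $p-1$ and contact modality at least $2$ have codimension at least $n-p+11$, which is at least $n$ when $p\leq11$. Hence du Plessis' theorem applies.
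\end{proof}

We do not expect the bounds in (C) and (D) to be sharp, and the following case remains open.

\begin{ques}
Is there a pair $(n,p)$ with $n\leq p+2$, outside the semi-nice dimensions, for which finite bi-Lipschitz determinacy holds in general?
\end{ques}

\end{document}
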